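# Exact transition line and phase lifetimes of a Greenberg-Hastings model with excitatory and inhibitory units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the large-size limit of the Greenberg-Hastings neural automaton with a fraction $f$ of inhibitory units, keeping its parallel update and its quenched weights. Mean-field theory predicts a window of thresholds where an active and an inactive phase are both stable, but it does not say which of them is the stationary state. We prove that, in a system of $N$ units, the two phases have lifetimes $\exp[NV_\pm+o(N)]$, with $V_\pm$ in closed form. The stationary activity jumps on the single line $T_c(f)$ where $V_+=V_-$. This holds on the fully connected network for every non-constant weight distribution with finite positive mean, and on random networks whose degree diverges arbitrarily slowly. Inhibition does not act on $T_c$ as a simple rescaling. Moreover, the disorder is relevant however weak it is: replacing the weights by their mean changes the lifetime exponent of the inactive phase and displaces the transition by a finite amount.

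## I. Introduction

In equilibrium, a first order transition is located by equating two free energies. Far from equilibrium no such rule is available in general. Deterministic equations give the limits of stability of each phase, whereas the transition point is set by the rare fluctuations that lead from one phase to the other. Models where these fluctuations can be computed exactly are therefore useful, especially when they contain quenched disorder.

Here we do this for the neural version of the Greenberg-Hastings (GH) automaton [1,2]. Each of $N$ sites is quiescent ($x_i=0$), excited ($x_i=1$) or refractory ($x_i=2$). Site $i$ receives the input

$$h_i(x)=\sum_j w_{ij}\,\epsilon_j\,\delta(x_j,1),\tag{1}$$

where $\epsilon_j=1$ for excitatory units and $\epsilon_j=-g<0$ for inhibitory ones. The usual choice is $g=1$. We call a site *driven* if its input exceeds the threshold $T>0$, and denote the set of driven sites by $D(x)$. All sites are updated in parallel and independently, with

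$$P_i(0\to1)=\begin{cases}1,& i\in D(x),\\ r_1,& i\notin D(x),\end{cases}\qquad P_i(1\to2)=1,\qquad P_i(2\to0)=r_2.\tag{2}$$

Haimovici *et al.* [2] introduced the purely excitatory model on the human connectome. Simulations on small-world networks later found a discontinuous transition at large degree [3] and, with inhibition, a tricritical point [4]. Barzon *et al.* [5] obtained bistability from continuous-time mean-field equations for $f=0$.

The closest work to ours is that of Almeira *et al.* [6], who included inhibition using assumed continuous-time rates and a Gaussian closure. For $N\to\infty$ they found bistability in a window $T_{min}<T<T_{max}$ when $f<1/2$, and only spontaneous activity when $f\ge1/2$. A subsequent study [7] concerns mainly the continuous transition at moderate degree. For related models, switching rates have been calculated by WKB methods [8], and a discontinuous transition has been proved [9]. To our knowledge, neither the transition point nor the lifetimes have been derived for the GH model.

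In this work we derive both directly from Eq. (2), with no closure assumption. We also prove that the model with averaged weights gives a different answer.

Section II specifies the networks and the macroscopic description. Section III gives the results, first without and then with inhibition, and Section IV discusses them. Complete proofs are in the Supplementary Material (SM) that follows.

## II. Model and methods

We write $a=r_1$ and $b=r_2$, both in $(0,1)$. The fraction of inhibitory sites tends to $f$ as $N\to\infty$. Links are symmetric and carry independent, identically distributed weights $W$, independent of the $\epsilon_i$, with $\langle|W|\rangle<\infty$ and $\omega=\langle W\rangle>0$. We consider two kinds of network.

* **Fully connected:** $w_{ij}=W_{ij}/N$ for $i\ne j$, with $W$ not constant.
* **Diluted:** each link contributes $W/k$ to $w_{ij}$, where $k\to\infty$ and $k/N\to0$. Either each pair is linked independently with probability $k/N$, or each site sends $k/2$ links to independent, uniformly chosen other sites (full rewiring). Here $W$ may be constant.

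The model of Ref. [6] is fully connected, with exponential weights and the *standard parameters* $a=10^{-3}$, $b=0.3$, $\omega=0.08$, $g=1$.

The *profile* $p(x)=(\rho_q,\rho_e,\rho_r;\psi_q,\psi_e,\psi_r)$ lists the numbers of excitatory and inhibitory sites in each state, divided by $N$. We define

$$Q=\rho_q-g\psi_q,\qquad M=\rho_e-g\psi_e,\qquad R=\rho_r-g\psi_r,$$

$$\kappa=1-(1+g)f,\qquad \theta=T/\omega .$$

Only two properties of the network will be used.

* **(H1)** $\max_x N^{-1}\sum_i|h_i(x)-\omega M(x)|\to0$.
* **(H2)** For each $c>0$, changing one site of a configuration with at least $cN$ excited sites changes $D(x)$ by $o(N)$ sites, uniformly in the configuration.

**Lemma 1.** *For both kinds of network, (H1) and (H2) hold in probability.*

By (H1), unless $M$ is close to $\theta$, almost all sites use the same transition matrix

$$P_u=\begin{pmatrix}1-u&u&0\\0&0&1\\b&0&1-b\end{pmatrix}.$$

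This is $P_-\equiv P_a$ if $M<\theta$ and $P_+\equiv P_1$ if $M>\theta$. An *orbit* is a sequence of profiles, with population masses $1-f$ and $f$, generated by this rule. Either matrix is allowed when $M=\theta$. For $\kappa>0$ the variables $(q,m,r)=(Q,M,R)/\kappa$ sum to one and obey the closed equations

$$m'=uq,\qquad q'=q-m'+br,\qquad r'=m+(1-b)r,\tag{3}$$

with $u=a$ for $m<s$ and $u=1$ for $m>s$, where $s=\theta/\kappa$.

The invariant vectors of $P_\pm$ are $\pi^\pm=(q_\pm,m_\pm,m_\pm/b)$, where

$$m_-=aq_-=\frac{ab}{a+b+ab},\qquad m_+=q_+=\frac{b}{1+2b}.\tag{4}$$

The inactive ($-$) and active ($+$) phases are the sets

$$B_\pm(\delta)=\{x:\|p(x)-p^\pm\|_1\le\delta\},\qquad p^\pm=((1-f)\pi^\pm;f\pi^\pm).$$

Their total activities are close to $m_\pm$. We call the inactive phase *admissible* if $T>T_{min}=\omega\kappa m_-$, and the active phase admissible if $T<T_{max}=\omega\kappa m_+$. These activities and limits are those of Ref. [6].

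Throughout, $T\ne T_{min},T_{max}$, and we assume

$$\sqrt a+\sqrt b\le1\qquad\text{or}\qquad\theta>\kappa a.\tag{5}$$

The standard parameters satisfy the first condition, which does not involve $T$.

**Lemma 2.** *Every orbit converges to an admissible $p^\pm$.*

Finally, fluctuations will be measured by the Cramér function [10] of $M$ for independent sites that are excited with probability $m$:

$$I(\theta;m)=\sup_\lambda\,[\lambda\theta-\Lambda(\lambda;m)],\tag{6}$$

$$\Lambda(\lambda;m)=(1-f)\ln[1+m(e^{\lambda}-1)]+f\ln[1+m(e^{-g\lambda}-1)].$$

## III. Results

The fully refractory configuration can be reached from any other in two steps. Every finite system therefore has a unique stationary distribution $\mu_N$, and hysteresis can only be a matter of long lifetimes. Let $\tau_\pm$ be the time needed to reach $B_\pm$.

### A. Purely excitatory neurons ($f=0$)

We first describe what Theorems 1 and 2 below give for $f=0$, where $s=T/\omega$. The lifetime of phase $\pm$ is $\exp[NV_\pm+o(N)]$, with

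$$V_\pm=K(s\|m_\pm),\qquad K(s\|m)=s\ln\frac sm+(1-s)\ln\frac{1-s}{1-m}.$$

The stationary activity jumps from $m_+$ to $m_-$ at

$$T_c=\omega\,\frac{\ln\dfrac{1-m_-}{1-m_+}}{\ln\dfrac{m_+(1-m_-)}{m_-(1-m_+)}}.\tag{7}$$

For the standard parameters, $T_c\simeq0.0380\,\omega\simeq3.04\times10^{-3}$ and $V_\pm(T_c)\simeq0.102$. The midpoint of the bistability window, $7.54\times10^{-3}$, is about 2.5 times larger.

The exponent $V_\pm$ is the cost of bringing the activity to the threshold. The cheapest fluctuation that does so ends at the point

$$z^\pm(s)=(q,m,r)=\left(\frac{(1-s)q_\pm}{1-m_\pm},\ s,\ \frac{(1-s)m_\pm}{b(1-m_\pm)}\right).\tag{8}$$

It is not obvious that this cost is enough. At $z^-(s)$ we have

$$aq_0=br_0=\frac{(1-s)m_-}{1-m_-}<s.\tag{9}$$

If the threshold is simply crossed there, all quiescent sites fire together. Two steps after the crossing the activity is $m_2=br_0<s$, and the system falls back to the inactive phase. The crossing produces only a burst.

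Disorder opens another route. The sites have slightly different inputs, so at $m\simeq s$ only some of them are driven. Altering $o(N)$ spontaneous firings then suffices to make the next activity equal to $s$ again. The system can thus slide along the threshold at no exponential cost, in analogy with Filippov's sliding motions [11]:

$$m_t=s,\qquad r_{t+1}=s+(1-b)r_t,\qquad q_t=1-s-r_t.\tag{10}$$

By Eq. (9), $r_t$ increases to $s/b$ and $q_t$ decreases to $q_*=1-s-s/b$. Since $s<m_+$,

$$aq_t\le aq_0<s<q_*\le q_t .\tag{11}$$

The required activation probability $s/q_t$ thus always lies between $a$ and $1$. Sliding builds up the refractory pool that sustained activity needs, and from its end point an arbitrarily small push leads to the active phase.

With identical weights this route is closed. For $s>a$, the exponent of the inactive phase is then at least $K(s\|m_-)+K(s\|a)$. For the standard parameters and $s=0.027$ this sum is $0.1268$, almost twice $V_-$, whereas $V_+=0.1231$. Hence, for

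$$0.027\le T/\omega\le0.0379,$$

the uniform fully connected network is inactive in the stationary state, while every disordered one is active.

### B. Excitatory and inhibitory neurons

For general $f$, put $V_\pm(T)=I(\theta;m_\pm)$.

**Theorem 1.** *Assume (H1), (H2) and Eq. (5), and let $\delta>0$ be small enough.*

*(a) The union of the admissible phases has $\mu_N$-probability at least $1-e^{-cN}$, for some $c>0$ and all large $N$. In particular, if $\kappa\le0$ the system is inactive for every $T>0$.*

*(b) Let $\kappa>0$ and $T_{min}<T<T_{max}$. Uniformly over initial states in $B_\pm(\delta)$,*

$$\frac1N\ln\tau_\mp\to V_\pm\ \text{ in probability},\qquad \frac1N\ln\mathbb E\,\tau_\mp\to V_\pm .\tag{12}$$

*Moreover,*

$$\frac1N\ln\frac{\mu_N(B_+(\delta))}{\mu_N(B_-(\delta))}\to V_+-V_- .\tag{13}$$

The theorem is quenched: probabilities and expectations refer to the dynamics on a fixed network. By Lemma 1 and passage to subsequences, it holds in probability over the random networks of Section II.

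Across the window, $V_-$ increases strictly from zero and $V_+$ decreases strictly to zero. The equation

$$I(T_c/\omega;m_-)=I(T_c/\omega;m_+)\tag{14}$$

therefore has exactly one solution $T_c(f)$ in the window. The stationary state is active below it and inactive above it. For $g=1$ the exponents are elementary, because the supremum in Eq. (6) is attained when $y=e^\lambda$ is the positive root of

$$m(1-m)(1-f-\theta)\,y^2+\{\kappa m^2-\theta[m^2+(1-m)^2]\}\,y-m(1-m)(f+\theta)=0 .$$

The line ends at $f=1/(1+g)$, the value anticipated in Ref. [6]. Near that point, $I(\theta;m)=(\theta-\kappa m)^2[1+O(\kappa)]/[2gm(1-m)]$ within the window. With $d_\pm=\sqrt{m_\pm(1-m_\pm)}$, Eq. (14) gives

$$\frac{T_c}{\omega\kappa}\to\frac{m_-d_++m_+d_-}{d_++d_-},\qquad V_\pm(T_c)\sim\frac{\kappa^2(m_+-m_-)^2}{2g\,(d_++d_-)^2}.\tag{15}$$

In the mean-field equations of Ref. [6], inhibition only rescales $T$ by the factor $\kappa$ in the large-size limit. This is true of the stability limits but not of the transition. For the standard parameters, $T_c/(\omega\kappa)$ equals $0.0380$ at $f=0$ and tends to $0.0149$ as $f\to1/2$.

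Uniform weights satisfy (H1) but not (H2), and the conclusion changes.

**Theorem 2.** *Let $w_{ij}=\omega/N$ for all $i\neq j$. Assume $\kappa>0$, $T_{min}<T<T_{max}$ and $\theta>(1-f)a$, and put*

$$J=(1-f)\,K\!\left(\frac{\theta}{1-f}\,\Big\|\,a\right)>0 .$$

*Then Theorem 1(a) still holds, and the active phase still has lifetime exponent $V_+$. Starting from $B_-$, however, $\tau_+\ge e^{N(V_-+J-\eta)}$ with probability tending to one, for every $\eta>0$. Moreover,*

$$\limsup_{N\to\infty}\frac1N\ln\frac{\mu_N(B_+)}{\mu_N(B_-)}\le V_+-V_--J .$$

Whenever $T_c>\omega(1-f)a$, the uniform and disordered networks thus have different stationary phases on an interval of thresholds below $T_c$.

## IV. Discussion

We obtained the stationary phase diagram and the lifetime exponents of the microscopic GH model at large connectivity. The bistable region of Refs. [5,6] is a region of metastability, crossed by a single transition line. If the threshold is held for a time $e^{Nv}$, both phases survive where $v<\min(V_+,V_-)$. This range fills the mean-field window as $v\to0$, and shrinks to $T_c$ as $v$ increases to $V_\pm(T_c)$.

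The role of disorder is unusual. For Curie-Weiss-type models with random couplings, metastable times have the same exponential order as in the averaged model [12]. For diffusions on random graphs of diverging degree, the large deviations are the mean-field ones [13]. Here the disorder leaves the deterministic dynamics unchanged away from the threshold, and only the mean weight appears in Eq. (14). Its mere presence nevertheless changes the stationary phase, because the optimal path runs along the discontinuity of the activation rule.

Since $k$ may diverge arbitrarily slowly, a diagonal argument gives the same limits when $N\to\infty$ is taken before $k\to\infty$. For $g=1$, fully rewired networks therefore have a macroscopic jump, at an unnormalized threshold $kT_c(f)+o(k)$, for every $f<1/2$. They have none at positive thresholds on that scale for $f\ge1/2$. This supports the suggestion of Ref. [6] that the tricritical fraction tends to $1/2$.

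Our results do not cover partially rewired networks or the continuous percolation-like transition of Ref. [4]. The subexponential factors in Eqs. (12) and (13) also remain open.

## Supplementary Material

The overall scheme is that of Freidlin and Wentzell [14], and the exponential tilting is standard [10]. The additional work concerns the threshold $M=\theta$, where the macroscopic dynamics is discontinuous and depends on the microscopic configuration.

Below, $c$ and $C$ are positive constants independent of $N$. All estimates are for large $N$, and $o(\cdot)$ terms are uniform over configurations.

### S1. Proof of Lemma 1

*Property (H1).* We use a standard union bound (compare Ref. [13]). Set $k=N$ in the fully connected case. If $A$ is the set of excited sites, then

$$\sum_i|h_i-\omega M|=\max_{\xi\in\{\pm1\}^N}\sum_i\sum_{j\in A}\xi_i\epsilon_j\,(w_{ij}-\omega/N).$$

Suppose first that $W$ is bounded. Up to $O(1)$, each double sum is a centred sum of independent link contributions, bounded by $C/k$ and of total variance at most $CN/k$. By Bernstein's inequality it exceeds $\eta N$ with probability at most $e^{-c(\eta)Nk}$. There are $4^N$ pairs $(\xi,A)$ and $k\to\infty$, so (H1) follows.

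In general, truncate $W$ at level $\ell$. This changes the maximum in (H1) by a quantity whose mean is at most $C\langle|W|\mathbf 1_{|W|>\ell}\rangle$, which vanishes as $\ell\to\infty$.

*Property (H2).* In a diluted network a change at one site affects only its neighbours. The maximum degree is $o(N)$ in probability, by the binomial tail bound.

In the fully connected network, a change at $j$ can alter whether $i$ is driven only if

$$|W_{ij}|>\ell\qquad\text{or}\qquad N|h_i(x)-T|\le\ell\max(1,g).$$

Fix $\eta<c/3$ and choose $\ell$ with $\Pr(|W|>\ell)\le\eta/2$. By Hoeffding's inequality, with probability tending to one, every $j$ has at most $\eta N$ sites of the first kind.

For the second kind, fix the excited set $A$, with $|A|\ge cN$, and a set $S$ of $\lceil\eta N\rceil$ sites. Condition on all weights except those between $S$ and $A\setminus S$. The variables $Nh_i$, $i\in S$, are then independent, and each contains at least $cN/4$ independent, identically distributed, non-constant terms.

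The Kolmogorov-Rogozin inequality [15] implies that a sum of $n$ such terms falls in any interval of a fixed length with probability at most $C/\sqrt n$. Hence the probability that, for some $A$ and $S$, all sites of $S$ are of the second kind is at most $4^N(C/\sqrt N)^{\eta N}\to0$. As $\eta$ is arbitrary, (H2) follows. ∎

### S2. Proof of Lemma 2

In any product of two matrices $P_\pm$, the refractory column has all its entries at least $\nu=\min\{a,(1-b)^2\}$. Two steps therefore contract the $\ell^1$ norm of zero-sum vectors by a factor $1-\nu$. One step never increases that norm.

We need two facts about Eq. (3).

**(A)** *The region $\mathcal A=\{m>s,\ q>s,\ br>s\}$ is invariant.* Indeed, there $m'=q$, $q'=br$ and $br'=bm+(1-b)br$, so $\min(m,q,br)$ does not decrease.

**(B)** *Let $\sqrt a+\sqrt b\le1$. If $(q_0,m_0,r_0)$ is nonnegative, $q_0\le b$, and $u=a$ at all times, then $m_t<m_-$ for all $t\ge1$.*

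To prove (B), note that $v_t=m_t-m_-$ obeys

$$v_{t+2}=(1-a-b)v_{t+1}-ab\,v_t .$$

The characteristic roots $\ell_1,\ell_2$ lie in $(0,1)$, and $m_-=ab/[(1-\ell_1)(1-\ell_2)]$. Thus $v_1\le ab-m_-<0$, and

$$v_1-\ell_2v_0=aq_0-\ell_2m_0-(1-\ell_2)m_-\le ab-\frac{ab}{1-\ell_1}<0 .$$

Since $v_{t+1}-\ell_2v_t=\ell_1^t(v_1-\ell_2v_0)<0$, induction gives (B).

We also record a consequence of (B).

**(B′)** *If $s>m_-$, a nonnegative orbit with $q_0\le b$ and $u_0=a$ has $m_t<s$ for all $t\ge1$.*

This holds under the second alternative in Eq. (5) as well, because then $aq_t\le a<s$.

Now consider a *proportional* orbit, $p_t=((1-f)\pi_t;f\pi_t)$. If $\kappa\le0$, then $M\le0<\theta$ and $u=a$ at all times. If $\kappa>0$, then $(q,m,r)=\pi_t$ is nonnegative, and we claim that $u$ is eventually constant. Otherwise there is a time, say $0$, with $u_{-1}=1$ and $u_0=a$, so that $q_0=br_{-1}\le b$.

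* If $s>m_-$, (B′) gives $u=a$ from then on.
* If $s<m_-$, then $s<a$, so the first alternative in Eq. (5) holds. Let $n\ge1$ be the next time with $u=1$. Apply (B) to the continuation with $u=a$, and use $m_0\le s$. This gives $m_t<m_-$ and $q_t<q_-$ for $0\le t\le n$. Hence $br_t>m_->s$ at these times, and $q_n\ge br_{n-1}>s$. Since $m_n\ge s$, the orbit is in $\mathcal A$ at time $n+1$.

This proves the claim. A proportional orbit therefore converges to $p^+$ or $p^-$, and its limit must be admissible.

For a general orbit, the zero-sum vector $f\rho-(1-f)\psi$ (the variable $\Delta$ of Ref. [6]) tends to zero by contraction. A subsequence of the time shifts of the orbit thus converges to a proportional orbit, so some admissible $p^\pm$ is an accumulation point. A small ball around that point is invariant and attracted to it. ∎

### S3. Basic estimates

**(E1) One step.** Given $x$, the sites update independently. By Hoeffding's inequality, each density lies within any fixed $\gamma>0$ of its conditional mean with probability at least $1-e^{-cN}$. If $\pm(M(x)-\theta)\ge\gamma$, (H1) shows that all but $o(N)$ sites use $P_\pm$.

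**(E2) Coupling.** In the *free chain* $\pm$, every site always uses $P_\pm$. Run it with the same initial state and random numbers as the true chain, for a fixed number $L$ of steps. If either chain has $\pm(M-\theta)\ge\gamma$ at times $0,\dots,L-1$, the two differ at $o(N)$ sites up to time $L$. This follows from (H1) by induction on time.

**(E3) Chernoff bound.** Let $\chi_i$ be independent indicators. Suppose that their means, summed over the excitatory and the inhibitory sites, are $N[(1-f)m+O(\delta)]$ and $N[fm+O(\delta)]$. Concavity of the logarithm gives, for fixed $\lambda$,

$$\mathbb E\,e^{\lambda\sum_i\epsilon_i\chi_i}\le e^{N[\Lambda(\lambda;m)+C\delta+o(1)]}.$$

**(E4) Small modifications.** Let $E$ be a set of possible successors of $x$. Suppose that each can be turned into a possible successor lying in $E'$ by changing at most $\gamma N$ sites. Then

$$\Pr(x\to E')\ge e^{-N\phi(\gamma)}\Pr(x\to E),\qquad \phi(\gamma)\to0\ \text{ as }\gamma\to0 .$$

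Indeed, each change multiplies the probability by at least $\min(a,1-a,b,1-b)$. Each site has at most two possible outcomes, so a modified successor has at most $\sum_{j\le\gamma N}\binom Nj$ preimages.

For an admissible phase, take $\delta$ so small that $\pm(M-\theta)$ is positive and bounded away from zero on $B_\pm(2\delta)$. Let $\sigma_\gamma$ be the first time at which $\pm(M-\theta)<\gamma$.

**Lemma 3.** *For an admissible phase and all $n\ge1$:*

*(a) From $B_\pm(\delta)$, the chain leaves $B_\pm(2\delta)$ by time $n$ with probability at most $ne^{-cN}$.*

*(b) Given $\delta$ and $\gamma$, there is $L$ such that, from any state, the probability that $\sigma_\gamma>n$ and $B_\pm(\delta)$ is not visited at times $1,\dots,n$ is at most $e^{-cN\lfloor n/L\rfloor}$.*

*(c) In the bistable window, given $\eta>0$, for small $\delta$ and $\gamma$ and any start in $B_\pm(\delta)$, $\Pr(\sigma_\gamma\le n)\le ne^{-N(V_\pm-\eta)}$.*

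*Proof.* Choose $L$ so that $P_\pm^L$ maps every profile to within $\delta/2$ of $p^\pm$. Part (b) follows from (E2) and Hoeffding's inequality on successive blocks of $L$ steps.

For (a) and (c), consider the event that the relevant first exit occurs at time $t$, and start a free chain at time $\max(0,t-L)$. Its conditional mean profile at time $t$ is within $\delta$ of $p^\pm$. This follows from contraction if $t\ge L$, and from the initial condition otherwise. On the event, the two chains differ at $o(N)$ sites at time $t$.

In case (a), Hoeffding's inequality bounds the probability of the event by $e^{-cN}$. In case (c), (E3) with the optimal $\lambda$ of Eq. (6) bounds it by $e^{-N[V_\pm-C(\delta+\gamma)-o(1)]}$. Summing over $t\le n$ completes the proof. ∎

Parts (a) and (b) imply the following.

**(F)** For any $\delta'<\delta$, a chain started in $B_\pm(\delta)$ enters $B_\pm(\delta')$ within a bounded time, without leaving $B_\pm(2\delta)$, with probability tending to one.

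### S4. Absence of other long-lived states

**Lemma 4.** *Assume (H1). Given $\delta,\eta>0$, there is $L$ such that, from any state, an admissible $B_\pm(\delta)$ is reached within $L$ steps with probability at least $e^{-\eta N}$.*

*Proof.* There are $L_0$ and $\zeta>0$ such that every sequence of profiles obeying the orbit rule with errors at most $\zeta$ enters an admissible phase within $L_0$ steps. Otherwise, compactness would give an orbit contradicting Lemma 2. It remains to keep the chain away from $M=\theta$.

Fix a small $\gamma$. Given $x$, modify a successor $y$ in two stages.

1. Suppose $|Q(y)-\theta|<4\gamma$. Then $y$ has at least $(\theta-4\gamma)N$ quiescent excitatory sites. Each could instead have fired or remained refractory. Switching $\lceil8\gamma N\rceil$ of them gives $Q\le\theta-4\gamma$.

2. Suppose that $|Q(x)-\theta|\ge\gamma$ and that the successor now has $|M-\theta|<\gamma$. If $Q(x)\ge\theta+\gamma$, let the excitatory sites that stayed quiescent fire one at a time. If all of them fired we would have $M\ge Q(x)$, so $M$ leaves $(\theta-\gamma,\theta+\gamma)$ at some point, and we stop there. If $Q(x)\le\theta-\gamma$, do the same with the inhibitory sites. This stage changes $M$ and $Q$ by at most $3\gamma$.

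At most $C\gamma N$ sites are changed. The result always has $|Q-\theta|\ge\gamma$. It also has $|M-\theta|\ge\gamma$ whenever $|Q(x)-\theta|\ge\gamma$.

Apply this procedure at each step to the typical successors of (E1). By (E4), each step has probability at least $\frac12e^{-N\phi(C\gamma)}$. From time 2 onward $|M-\theta|\ge\gamma$, so the orbit rule holds with errors $C\gamma+o(1)$. Take $L=L_0+2$ and then $\gamma$ small. ∎

### S5. Passage between the phases

**Lemma 5.** *In the bistable window, for small $\delta$ and any $\eta>0$, there is $L$ such that from any state in $B_\pm(\delta)$*

$$\Pr(\tau_\mp\le L)\ge e^{-N(V_\pm+\eta)} .$$

*Property (H2) is needed only for the passage from $B_-$ to $B_+$.*

*Proof.* Call a transition $x\to y$ *flexible* if, among the undriven quiescent excitatory sites of $x$, at least $c_0N$ fire and at least $c_0N$ do not. Here $c_0>0$ is a small constant depending only on the model parameters.

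**Step 1: reaching the threshold.** Put $\theta'=\theta$ for the inactive phase, and take $\theta'$ slightly below $\theta$ for the active phase. Choose $\lambda$ with $\Lambda'(\lambda;m_\pm)=\theta'$.

Tilt the law of the free chain over $L$ steps by the factor $e^{\lambda NM_L}$. The sites remain independent, with normalizing constants

$$Z_i=1+(e^{\lambda\epsilon_i}-1)P_\pm^L(x_i,1).$$

As $L\to\infty$ these tend uniformly to $1+(e^{\lambda\epsilon_i}-1)m_\pm$. Under the tilted law, site $i$ is excited at time $t$ with probability

$$P_\pm^t(x_i,1)\,[1+(e^{\lambda\epsilon_i}-1)G_t]/Z_i,\qquad G_t=P_\pm^{L-t}(1,1).$$

Multiply by $\epsilon_i/N$ and sum over $i$. Up to $O(\delta)$ and errors that vanish as $L,N\to\infty$, the result is an affine function of $G_t$. It equals $\kappa m_\pm$ at $G_t=m_\pm$ and $\theta'$ at $G_t=1$. With these errors, the tilted mean of $M_t$ is therefore

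$$\theta'+(\kappa m_\pm-\theta')\,\frac{1-G_t}{1-m_\pm}.$$

For $t<L$ we have $1-G_t\ge\nu$. Thus, if $\delta$ and $\theta-\theta'$ are small, the mean stays on the initial side of $\theta$, with a fixed margin, until the last step.

At time $L$, the tilt leaves the ratio of the quiescent and refractory probabilities unchanged. As $L,N\to\infty$, the mean of $(q,m,r)$ therefore tends to the point $z^\pm(\theta'/\kappa)$ of Eq. (8). For the inactive phase, the last-step transitions $0\to0$ and $0\to1$ have tilted probabilities bounded away from zero.

By the law of large numbers, all these means are realized to any fixed accuracy with tilted probability tending to one. On that event the likelihood ratio satisfies

$$e^{-\lambda NM_L}\prod_iZ_i\ge e^{-N(V_\pm+\eta/3)},$$

provided that $\theta-\theta'$ is small, $L$ is large and the accuracy is fine enough. By (E2), the true chain follows the free one there.

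Hence, for any $\gamma>0$ and a suitable $L$, the true chain arrives within $\gamma$ of $z^\pm(\theta'/\kappa)$ with probability at least $e^{-N(V_\pm+\eta/2)}$. For the inactive phase, it does so by a flexible transition.

**Step 2: from active to inactive.** The point $z^+(s')$, with $s'=\theta'/\kappa<s$, is nonnegative and has $q=(1-s')b/(1+b)\le b$. By (B′), its orbit stays strictly below the threshold. For small $\gamma$, (E1) shows that the chain follows this orbit long enough to enter $B_-(\delta)$, with probability tending to one.

**Step 3: sliding.** Let $z_t$ be the sequence (10) started at $z^-(s)$. The conditional mean of the next value of $M$ is

$$F(y)=\frac1N\sum_{i:\,y_i=0}\epsilon_i\,[a+(1-a)\mathbf 1_{i\in D(y)}].$$

Suppose that $x\to y$ is flexible and that $y$ is within a small $\gamma$ of $z_t$. Switch the outcomes of undriven quiescent excitatory sites of $x$ one at a time. With $O(\gamma N)$ switches we obtain a path of possible successors, passing through $y$, from one with $M\le\theta-\gamma$ to one with $M\ge\theta+\gamma$.

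By (H1), $F=aQ+o(1)$ at the first end and $F=Q+o(1)$ at the second. Since $Q=\kappa q_t+O(\gamma)$, Eq. (11) places these two values on opposite sides of $\theta$. All configurations on the path have at least $\theta N/2$ excited sites, so by (H2) each switch changes $F$ by $o(1)$. Some $y'$ on the path therefore satisfies

$$F(y')=\theta+o(1).$$

By (E4), replacing $y$ with $y'$ costs a factor no smaller than $e^{-N\phi(C\gamma)}$.

A typical successor of $y'$ has $M=\theta+O(\gamma)$ and $R=M(y')+(1-b)R(y')+O(\gamma)$, so it is within $C\gamma$ of $z_{t+1}$. This holds however the driven sites are shared between the two populations.

The signed density of undriven quiescent sites in $y'$ is

$$\frac{Q(y')-F(y')}{1-a}\ge\frac{\kappa(q_*-s)}2 .$$

The density of the excitatory ones is at least as large. The next transition is thus flexible with probability tending to one, and the argument can be repeated. After $n$ repetitions the error is at most $C_n\gamma$, and the exponential cost is at most $n\phi(C_n\gamma)$.

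**Step 4: entering the active phase.** Fix a small $\zeta$. Choose $n\ge1$ so that $z_n$ is within $\zeta$ of $(q_*,s,s/b)$, and then choose $\gamma$ with $C_n\gamma\le\zeta$.

In the transition that arrives near $z_n$, make the following modification instead of that of Step 3. Let $\lceil3\kappa\zeta N\rceil$ additional excitatory sites fire, and keep the same number of recovering excitatory sites refractory. The former exist by flexibility. The latter exist because the signed density of recovering sites is at least $\kappa br_0/2$ with probability tending to one.

The resulting state has

$$m\ge s+\zeta,\qquad r\ge s/b+\zeta,\qquad q\ge q_*-9\zeta>s ,$$

so it lies in $\mathcal A$ with a fixed margin. By (A) and (E1), the chain then enters $B_+(\delta)$ in bounded time with probability tending to one.

The total additional cost is $\phi(C\zeta)+n\phi(C_n\gamma)$. Choosing $\zeta$, $n$ and $\gamma$ in that order makes it smaller than $\eta/3$. ∎

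### S6. Proof of Theorem 1

*Part (a).* Let $c$ be the constant of Lemma 3(a) for the radius $\delta/2$, and put $n=\lceil e^{cN/2}\rceil$. By Lemma 4 with $\eta=c/4$, the chain fails to reach an admissible $B_\pm(\delta/2)$ by time $n$ with probability at most $(1-e^{-cN/4})^{\lfloor n/L\rfloor}$. Once there, it leaves $B_\pm(\delta)$ by time $n$ with probability at most $ne^{-cN}$. Starting the chain from $\mu_N$ proves (a).

*Lifetimes.* By Lemmas 4 and 5, from any state the chain reaches $B_\mp$ within a bounded time with probability at least $e^{-N(V_\pm+2\eta)}$. Hence $\mathbb E\tau_\mp\le Ce^{N(V_\pm+2\eta)}$, and Markov's inequality gives the upper bound in probability.

Conversely, by (F) and Lemma 3(c), $\tau_\mp\ge e^{N(V_\pm-2\eta)}$ with probability tending to one. This also bounds the mean from below, and Eq. (12) follows.

*Stationary weights.* For $x\in B_\pm$, let $\alpha_\pm(x)$ be the probability of reaching $B_\mp$ before returning to $B_\pm$. Passages in the two directions alternate, so their stationary frequencies agree:

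$$\Phi=\sum_{x\in B_+}\mu_N(x)\alpha_+(x)=\sum_{x\in B_-}\mu_N(x)\alpha_-(x).\tag{16}$$

Given $\eta$, take $\delta$ small. Lemma 3(b,c) with $n=N$ gives $\alpha_\pm\le2Ne^{-N(V_\pm-\eta)}$.

On the other hand, a trajectory that starts in $B_\pm$ and reaches $B_\mp$ within $L$ steps begins a passage at one of $L$ times. Lemma 5 therefore gives the first inequality in

$$L^{-1}\mu_N(B_\pm)\,e^{-N(V_\pm+\eta)}\le\Phi\le2N\mu_N(B_\pm)\,e^{-N(V_\pm-\eta)}.\tag{17}$$

This yields Eq. (13) up to an error $2\eta$. By (F) and stationarity, $\mu_N(B_\pm(\delta))\le C\mu_N(B_\pm(\delta'))$ for every fixed $\delta'<\delta$. The exponential rate thus does not depend on $\delta$, and we may let $\eta\to0$. ∎

### S7. Proof of Theorem 2

Property (H1) holds, and so does Eq. (5), because $(1-f)a\ge\kappa a$. Everything above remains valid except the lower bound on passages from $B_-$ to $B_+$. It suffices to prove that, for any $\eta>0$ and small $\delta$,

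$$\max_{x\in B_-}\alpha_-(x)\le e^{-N(V_-+J-\eta)}.\tag{18}$$

Indeed, the lifetime bound then follows from (F) and $\Pr(\tau_+\le n)\le n\max\alpha_-$. The stationary bound follows from Eq. (16) and the lower bound in Eq. (17) for $B_+$.

Every quiescent site now receives exactly the input $\omega M$. Call a time *on* if $M>\theta$, and *off* otherwise. All sites use $P_+$ at on times and $P_-$ at off times. Let $\sigma$ be the first on time.

As in Lemma 3(b), a given stretch of $N$ times is entirely off and avoids $B_-$ with probability at most $e^{-cN^2}$. Apart from such negligible events, a passage to $B_+$ requires $\sigma\le N$ and one of the following three events.

*(i) The times $\sigma$, $\sigma+1$ and $\sigma+2$ are all on.* If $\sigma=t$, the chain then coincides with the chain of independent sites that uses $P_-$ for $t$ steps and $P_+$ for two more. No site is excited at both $t$ and $t+2$. Site $i$ is excited at one of these times with probability

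$$P_-^t(x_i,1)+bP_-^t(x_i,2).$$

These probabilities satisfy the hypothesis of (E3) with $m=2m_-$.

Let $\lambda$ be optimal for $V_-$. The inequality $1+2z\le(1+z)^2$ gives $\Lambda(\lambda;2m_-)\le2\Lambda(\lambda;m_-)$. Hence $M_t+M_{t+2}>2\theta$ has probability at most $e^{-N[2V_--C\delta-o(1)]}$. Since $m_-<a$, we also have

$$V_-\ge\sup_{\lambda\ge0}\{\lambda\theta-(1-f)\ln[1+a(e^\lambda-1)]\}=J .$$

Event (i) thus has probability at most $Ne^{-N[V_-+J-C\delta-o(1)]}$.

*(ii) The chain is in $B_+$ at time $\sigma$ or $\sigma+1$.* By Lemma 3(a), the next two times are then on with conditional probability at least $1/2$. This event is therefore at most twice as likely as (i).

*(iii) Some off time in $(\sigma,2N+2]$ is followed by an on time.* By (E3), $\Pr(\sigma\le N)\le Ne^{-N[V_--C\delta-o(1)]}$. From any off configuration, the next value of $NM$ is stochastically dominated by a binomial variable with $(1-f+o(1))N$ trials and success probability $a$. It exceeds $N\theta$ with probability at most $e^{-N[J-o(1)]}$. By the Markov property, (iii) has probability at most $3N^2e^{-N[V_-+J-C\delta-o(1)]}$.

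Adding the three bounds proves Eq. (18). ∎
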